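\documentclass[prd,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Universal limits on the radial stability of compact stars in Eddington-inspired Born-Infeld gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the radial stability of relativistic stars in Eddington-inspired Born-Infeld gravity with coupling $\kappa>0$. Sham, Lin, and Leung found numerically, for eight equations of state, that stability is lost at the maximum mass. We prove limits on the onset of instability that hold for all monotone equations of state at once. A star with central density $\epsilon_c$ and pressure $P_c$ has at least $(\sqrt3/4\pi)\ln\Xi-C_0$ growing radial modes, where $\Xi=(1+8\pi\kappa\epsilon_c)/(1-8\pi\kappa P_c)^3$ and $C_0$ is universal. The coefficient is optimal, and every stable star has $\Xi<10^6$. We also show that, as $\kappa\epsilon_c\to0$, the largest central pressure of a stable star is asymptotic to $[\epsilon_c/(54\pi^4\kappa^2)]^{1/3}$. This is far below the pressure $1/(8\pi\kappa)$ at which equilibria cease to exist.
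\end{abstract}

\maketitle

\section{Introduction}

General relativity (GR) gives a simple account of the radial stability of cold stars: along an equilibrium sequence, a mode changes stability only at an extremum of the mass \cite{HTWW,BTM}. The position of these extrema is decided by the equation of state (EOS). GR by itself limits neither the central density nor the central pressure of a stable star. It contains no density scale, and an incompressible star remains stable at arbitrarily high pressure.

The Eddington-inspired Born-Infeld (EiBI) theory of Ba\~nados and Ferreira \cite{BF} agrees with GR in vacuum, but its coupling $\kappa$ introduces a density scale inside matter. For $\kappa>0$, equilibrium requires $8\pi\kappa P_c<1$, while $\epsilon_c$ is unrestricted \cite{Pani11,Pani12}. Sham, Lin, and Leung \cite{SLL} computed the radial modes for eight nuclear EOSs and found that the fundamental mode becomes unstable at the maximum mass. Avelino \cite{Avelino} gave an order-of-magnitude argument that stable stars cannot be much denser than $1/\kappa$.

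The finding of Ref.~\cite{SLL} is explained by the equivalence of an EiBI fluid to a GR fluid with an apparent EOS \cite{DS,SLL14}. In GR, Had\v{z}i\'c and Lin \cite{HL} proved the turning point principle and showed that the number of growing modes diverges with the central redshift (see also Ref.~\cite{HLR}). They take a fixed $C^1$ EOS that is causal, asymptotically linear, and polytropic at low density with exponent in $(4/3,2)$. Hao and Xu \cite{HX} have recently treated causal liquid stars. These theorems concern one EOS at a time and give no threshold common to all EOSs. Their causality hypothesis also fails for the apparent EOS of realistic matter as $8\pi\kappa P\to1$.

In this work we obtain limits that are independent of the EOS. We allow phase transitions, dust, and arbitrarily stiff matter. Theorem 1 bounds the number of growing modes from below, with the optimal coefficient, and confines stable stars to an explicit bounded region of the $(\epsilon_c,P_c)$ plane. This gives a rigorous form of Avelino's estimate. Theorem 2 determines the exact asymptotic shape of the stable region at small $\kappa\epsilon_c$. Its proof rests on an instability test that uses only the core of a star.

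Section~\ref{sec:EiBI} recalls the theory, and Sec.~\ref{sec:static} the static stars. In Sec.~\ref{sec:radial} we count the growing modes and derive the core test. Section~\ref{sec:eos} gives the constraints obeyed by every apparent EOS. The theorems are proved in Sec.~\ref{sec:results}, and Sec.~\ref{sec:concl} concludes. Newton's constant and the speed of light are set to one.

\section{Eddington-inspired Born-Infeld gravity}
\label{sec:EiBI}

With zero cosmological constant, the field equations are \cite{BF}
\begin{equation}
q_{\mu\nu}=g_{\mu\nu}+\kappa R_{\mu\nu}(q),\qquad
\sqrt{-q}\,q^{\mu\nu}=\sqrt{-g}\,(g^{\mu\nu}-8\pi\kappa T^{\mu\nu}),
\end{equation}
where matter couples to $g_{\mu\nu}$ and $q_{\mu\nu}$ is an auxiliary metric. We take $\kappa>0$. Except in formulas where $\kappa$ is shown, lengths are measured in units of $\sqrt\kappa$, and densities and pressures in units of $1/(8\pi\kappa)$.

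For a perfect fluid with energy density $\epsilon$, pressure $P$, and four-velocity $U^\mu$, put
\begin{equation}
a=\sqrt{1+\epsilon},\qquad b=\sqrt{1-P},\qquad X=\frac{a}{b^3},\qquad Y=\frac1{ab}.
\end{equation}
The second field equation gives $q_{\mu\nu}=Y^{-1}(g_{\mu\nu}+U_\mu U_\nu)-X^{-1}U_\mu U_\nu$. The first then says that $R_{\mu\nu}={\rm diag}(X-1,1-Y,1-Y,1-Y)$ in a comoving $q$-orthonormal frame. These are Einstein's equations for $q_{\mu\nu}$, with a perfect fluid of apparent density and pressure
\begin{equation}
\rho=1+\tfrac12(X-3Y),\qquad p=\tfrac12(X+Y)-1 .
\label{map}
\end{equation}
This equivalence, due to Delsate and Steinhoff \cite{DS}, is exact and therefore holds for perturbations too. We write
\begin{equation}
D=\rho+p=X-Y,\qquad F=1+p,\qquad K=D\,\frac{dp}{d\rho},\qquad h=\int_0^p\frac{dp}{D}.
\end{equation}
Thus $K$ is the apparent bulk modulus. We check in Sec.~\ref{sec:eos} that $\rho$ and $p$ are increasing, locally Lipschitz, piecewise $C^1$ functions of $h$. Nothing else about the EOS is used before that section.

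\section{Static equilibrium configurations}
\label{sec:static}

\subsection{Basic equations}

We take $q_{\mu\nu}dx^\mu dx^\nu=-N^2dt^2+E\,dr^2+r^2d\Omega^2$ with $N(0)=1$. A prime denotes $d/dr$ and a dot denotes $d/d\tau$, where $\tau=\ln r$. With $y=2m/r$ and $z=r^2p$, the structure equations are
\begin{equation}
E=\frac1{1-y},\qquad m'=\frac{r^2\rho}2,\qquad u\equiv\frac{\dot N}{N}=\frac{E(y+z)}2,\qquad \dot h=-u .
\label{tov}
\end{equation}
In terms of $v=r^2ED/2$, they imply
\begin{equation}
Ez=1+2u-E,\qquad \dot E=2E(v-u),\qquad \dot u=v(1+u)+1+u-2u^2-E .
\label{ids}
\end{equation}

The mean density $\bar\rho=3y/r^2$ is nonincreasing and is at least $\rho$. We define
\begin{equation}
S=-\ln\bar\rho,\qquad V=\tfrac12r^2E(\bar\rho+p)=u+E-1\ge v,
\end{equation}
and
\begin{equation}
s=\sin\chi=\sqrt y,\qquad c=\cos\chi,\qquad d=\frac{s^2}{cu},\qquad
k=c+d=3c\,\frac{\bar\rho+p}{\bar\rho+3p}.
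\label{kdef}
\end{equation}
In the interior Schwarzschild solution, $S$ and $k$ are constant and $N\propto k-\cos\chi$.

\subsection{Boundary conditions and a priori bounds}

A star is a solution with a regular center for which $p$ vanishes at a finite radius $R$. There $g_{\mu\nu}=q_{\mu\nu}$, so $R$ and $M=m(R)$ are the physical radius and mass.

We recall Buchdahl's argument \cite{Buchdahl}. By Eq.~(\ref{ids}), $\psi=uNc/r^2$ obeys $\dot\psi=-\psi(V-v)/u\le0$. Since $N'=r\psi/c$ and $y/r^2$ is nonincreasing, integration from the center gives $N>\psi r^2/(1+c)$, that is, $uc<1+c$. Together with $p\ge0$ and $z=2uc^2-s^2$, this yields
\begin{equation}
1<k\le3c,\qquad E<9,\qquad u<4,\qquad z+4y\le4 .
\label{buch}
\end{equation}
These bounds hold wherever $p\ge0$, whether or not the radius is finite.

\section{Radial oscillations}
\label{sec:radial}

\subsection{Equations for radial perturbations}

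Let the radial displacement be $N\zeta(r)e^{i\omega t}/r^2$. As in Ref.~\cite{SLL}, the perturbed matter follows the equilibrium EOS. Chandrasekhar's equation \cite{Chandra,BTM} for the apparent fluid is $({\cal P}\zeta')'+(Q+\omega^2W)\zeta=0$, where
\begin{equation}
{\cal P}=\frac{KN^3\sqrt E}{r^2},\qquad Q=\frac{wDN^3\sqrt E}{r^4},\qquad W=\frac{DNE^{3/2}}{r^2},
\end{equation}
and $w=u^2+4u-Ez=u^2+2u+E-1>0$.

Consider the regular solution with $\omega=0$, and put $\Pi={\cal P}\zeta'$ with $\Pi(0)=1$. Then
\begin{equation}
\zeta'=\Pi/{\cal P},\qquad \Pi'=-Q\zeta .
\label{zero}
\end{equation}
The ratio $\Theta=r^3\Pi/(N^3\sqrt E\,\zeta)$ satisfies
\begin{equation}
\dot\Theta=-wD+(3-2u-v)\Theta-\Theta^2/K,\qquad \Theta(0)=3K_c .
\label{ric}
\end{equation}

This solution can be obtained by differentiating along the equilibrium sequence. Use $h$ as the independent variable, in which the equations for $r$ and $m$ are regular at the surface. Let $\delta=\partial/\partial h_c$ at fixed $h$, and put
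\begin{equation}
A=\delta r/r,\qquad B=E\,(\delta m+\tfrac12r^2p\,\delta r)/r .
\end{equation}
Varying Eq.~(\ref{tov}) gives $u\dot A=-\delta u$ and $(\delta m)'=\rho\,(r^3A)'/2$. With Eq.~(\ref{ids}) these become
\begin{equation}
u\dot A=(2u^2-u+E-1)A-(1+2u)B,\qquad
u\dot B=vwA-(v+u+2u^2)B .
\label{AB}
\end{equation}
At the center $uA\to1$ and $B-vA=O(r^2)$. Substitution, using $\dot\rho=-uD^2/K$, shows that up to a common positive constant
\begin{equation}
\zeta=\frac{r^3}{N}\Big(\frac Bv-A\Big),\qquad \Pi=\frac{2N^2uB}{r^2\sqrt E}.
\end{equation}
Hence $\Pi$ and $B$ have the same zeros, and
\begin{equation}
\ell\equiv\frac AB=\frac1v\Big(1-\frac{uD}{\Theta}\Big).
\label{ell}
\end{equation}

\subsection{Boundary conditions and the number of growing modes}

At the surface the Lagrangian pressure perturbation, which is proportional to ${\cal P}\zeta'$, must vanish. This is the natural boundary condition for the form
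\[
{\cal E}[\zeta]=\int_0^R({\cal P}\zeta'^2-Q\zeta^2)\,dr
\]
on Lipschitz functions with $\zeta(0)=0$ and $\zeta'=O(r^2)$. Let $n$ be the largest dimension of a space on which ${\cal E}$ is negative definite. Since $Q/W$ is bounded, the min-max principle identifies $n$ with the number of modes having $\omega^2<0$. We call a star stable if $n=0$.

The next lemma is the classical rule \cite{BTM,HL,HX}. We include a proof because our EOSs fall outside the hypotheses of Refs.~\cite{HL,HX}. Let $\gamma(r)$ be the continuous polar angle of $(A,B)$, with $\gamma\to0^+$ at the center.

\medskip\noindent{\bf Lemma 1.} {\it The number $n$ equals the number of zeros of $\Pi$ in $(0,R)$, and this is $\lceil\gamma(R)/\pi\rceil-1$.}

\medskip\noindent{\it Proof.} Because ${\cal P}$ and $Q$ are positive, Sturm's theorem shows that the form truncated to $[0,r_1]$, with a free end at $r_1<R$, has index equal to the number of zeros of $\Pi$ in $(0,r_1)$. Extending a trial function by a constant does not increase the form, so $n$ is at least this number. Conversely, if ${\cal E}$ is negative definite on a finite-dimensional space, so is the truncated form for $r_1$ near $R$. This proves the first claim.

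The coefficients of Eq.~(\ref{AB}) are continuous on $(0,R]$, and $\dot\gamma=(vw/u)\cos^2\gamma+O(|\sin\gamma|)$ away from the center. Thus $\gamma(R)$ is finite, and $\gamma$ crosses multiples of $\pi$ only upward and never returns to them. $\square$

\medskip
At the surface $(A,B)=(\delta R,E\,\delta M)/R$. Since $\gamma(R)$ is continuous in $h_c$, the number $n$ changes only where $\delta M=0$. A mode becomes unstable when the curve $(R,M)$ turns counterclockwise through an extremum of $M$, and stable when it turns clockwise. The behavior observed in Ref.~\cite{SLL} therefore holds for all our EOSs.

\subsection{An instability test for the core}

Put
\begin{equation}
\Phi=s^2+d^2+2cd=k^2-1+2s^2,\qquad \Psi=s^2+d^2-2cd=2d^2+1-k^2,
\end{equation}
and define
\begin{equation}
H=\frac{s}{uc^3(1-V\ell)},\qquad
G(\chi,k)=\Big[(k^2+1)\tan x-(k^2-1)\cot x\Big]_{x=\chi}^{x=\chi_1},
\label{HG}
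\end{equation}
where $\cos\chi_1=k/3$. The function $H$ vanishes exactly where $\Pi$ does. Also $\partial_\chi G=-\Phi/(c^2s^2)$, so $G\ge0$ by Eq.~(\ref{buch}), with $G=0$ at the surface. In Appendix~\ref{app:A} we derive
\begin{equation}
\dot k=\frac{\Psi}{2c}\,\dot S,\qquad
\dot H=-\frac{\Phi}{c^2s^2}\,\dot\chi-\frac{\Phi+(1+2s^2)csH+2(csH)^2}{2ksc^2}\,\dot S .
\label{Heq}
\end{equation}
It follows that
\begin{equation}
\frac{d(H-G)}{d\tau}=-\frac{{\cal D}+cs\,[1+2s^2+2cs(H+G)]\,(H-G)}{2ksc^2}\,\dot S,
\label{diff}
\end{equation}
where
\begin{equation}
{\cal D}=\Phi+(1+2s^2)csG+2(csG)^2+\Psi cs\,k\,\partial_kG .
\label{calD}
\end{equation}
Thus $H-G$ changes only through the decline of the mean density. Appendix~\ref{app:B} shows that ${\cal D}\ge0$, which gives the following test.

\medskip\noindent{\bf Lemma 2.} {\it If $0<H<G$ at some radius, the star is unstable, whatever the EOS outside that radius.}

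\medskip\noindent{\it Proof.} We have $\dot S\ge0$ and ${\cal D}\ge0$. As long as $0<H<G$, Eq.~(\ref{diff}) therefore gives $d(G-H)/d\tau\ge-C(G-H)$ for some constant $C$. So $G-H$ stays above a positive constant. Since $G\to0$ at the surface, $H$ must vanish at some $r<R$, and Lemma 1 applies. $\square$

\section{Equation of state}
\label{sec:eos}

By an EOS we mean a curve in the strip $\epsilon\ge0$, $0\le P<1$ that starts at the origin, is piecewise $C^1$ away from it, and along which neither $\epsilon$ nor $P$ decreases. Segments of constant $P$ describe dust or first-order phase transitions, and segments of constant $\epsilon$ describe incompressible matter. Self-bound matter begins with a segment at $P=0$, so that $\epsilon(R)=0$ as in Ref.~\cite{SLL}. The curvature of $g_{\mu\nu}$ can be singular at the surface or at a phase boundary \cite{PS,SLL13}, but the equations above remain well defined.

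Along the curve $da\ge0$ and $db\le0$, and Eq.~(\ref{map}) gives
\begin{equation}
2\,dp=D\,\frac{da}a-(3X+Y)\frac{db}b,\qquad
2\,d\rho=(X+3Y)\frac{da}a-3D\,\frac{db}b,\qquad
dh=\frac{dP}{\epsilon+P}+\frac{dX}{2X}.
\label{dh}
\end{equation}
Since $D>0$ away from the origin, $p$ and $\rho$ increase strictly, and
\begin{equation}
\frac{D^2}{X+3Y}\le K\le X+\frac Y3 .
\label{Kband}
\end{equation}
The lower bound gives $d\rho/dh\le X+3Y$, which is the Lipschitz property used above. The upper bound is attained by incompressible matter. Even such matter is thus compressible as a source of gravity, and this is the origin of our results.

From $a\ge1\ge b$ we have $Y\le X$, $Y^3\le X$, and $F\ge\sqrt{XY}=b^{-2}$. Hence
\begin{equation}
D\le2F,\qquad K\le2F,\qquad F\le X<2F,\qquad Y^3+Y\le2F,\qquad \rho=F+1-2Y,\qquad P\le p .
\label{alg}
\end{equation}
Finally, uniformly for $\epsilon\le1$ and $P\le0.99$,
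\begin{equation}
\rho=\epsilon+O(\epsilon^2+P^2),\qquad p=P+O(\epsilon^2+P^2).
\label{taylor}
\end{equation}

\section{Results}
\label{sec:results}

Below, $C$ is a positive constant that may change from line to line, and $f_1\asymp f_2$ means $C^{-1}\le f_1/f_2\le C$. Constants are independent of the EOS except in Theorem 1(c) and its consequences.

\subsection{Instability at high density or pressure}

\noindent{\bf Theorem 1.} {\it Let $\kappa>0$ and $\Xi=(1+8\pi\kappa\epsilon_c)/(1-8\pi\kappa P_c)^3$.

(a) Every stable star has $\Xi<10^6$. In particular, $8\pi\kappa P_c<0.99$ and $8\pi\kappa\epsilon_c<10^6$.

(b) There is a number $C_0$ such that every star, with any EOS, satisfies
\begin{equation}
n\ge\frac{\sqrt3}{4\pi}\ln\Xi-C_0 .
\end{equation}

(c) Fix an EOS on which $\Xi$ is unbounded and for which $P=O(\epsilon^\Gamma)$ as $\epsilon\to0$, with $\Gamma>4/3$. As $\Xi\to\infty$ the radius stays bounded and $n=(\sqrt3/4\pi)\ln\Xi+O(1)$.}

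\medskip\noindent{\it Proof of (a).} Since $\Xi=X_c^2<4F_c^2$, it suffices to show that $F_c<500$. Put $\theta=\Theta/F$, $\beta=D/F\le2$, and $\sigma=\beta u=-\dot F/F$. In a stable star $\Pi$ and $\zeta$ are positive on $(0,R)$, so $\theta$ is positive and finite. Using $K\le2F$ and $v\ge\beta Ez/2$ in Eq.~(\ref{ric}), we get
\[
\dot\theta\le-\beta(u^2+4u-Ez)+\theta\,[3-(2-\beta)u-\tfrac12\beta Ez]-\tfrac12\theta^2 .
\]
The right side is affine in $Ez\in[0,2u]$. Evaluating it at the endpoints and using $u\ge\sigma/2$ gives $\dot\theta\le\max(J_1,J_2)$, where
\[
J_1=3\theta-\tfrac12\theta^2-4\sigma-\tfrac12\sigma^2,\qquad J_2=J_1+(2-\theta)\sigma .
\]
Both are negative for $\theta\ge6$. Since $\theta(0)\le6$, we have $0<\theta\le6$ throughout. Now
\begin{align*}
5(1-\sigma)-J_1&=\tfrac12[(\theta-3)^2+(\sigma-1)^2],\\
5(1-\sigma)-J_2&=\tfrac12[(\theta+\sigma-3)^2+1],\\
(2+\theta)(1-\sigma)-J_1&=\tfrac12(\theta-2-\sigma)^2 .
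\end{align*}
Using the first two identities for $\theta\le3$ and the third for $\theta\ge3$, we find
\[
\frac{\dot\theta}{\max(5,2+\theta)}\le1-\sigma=\frac{d\ln(rF)}{d\tau}.
\]
The integral of $1/\max(5,2+\theta)$ over $[0,6]$ is $\frac35+\ln\frac85<\ln3$. In a stable star, therefore, $(rF)^2$ never falls below one ninth of its value at a smaller radius.

Suppose $F_c\ge500$, and let $x=r^2(F_c+1)/3$. By Eq.~(\ref{alg}), $y\le x$ and $z\le3x$. Hence $\sigma\le4x/(1-x)$ and $F\ge F_c(1-x)^2$ for $x<1$. At the radius $r_1$ where $x=1/5$,
\begin{equation}
F\ge0.64F_c,\qquad z>\tfrac13,\qquad (rF)^2\ge\frac35\Big(\frac45\Big)^4\frac{F_c^2}{F_c+1}>120 .
\label{r1}
\end{equation}
Farther out $F$ takes the value $39/16$. There Eq.~(\ref{alg}) gives $Y\le3/2$ and $\rho\ge7/16$, so $p+4\rho/3>2$. The bound $z+4y\le4$ then gives $r^2<2$ and $(rF)^2<12$. This is a contradiction.

\medskip\noindent{\it Proof of (b).} By Eq.~(\ref{alg}), $\eta=\rho/p-1$ satisfies $|\eta|\le CF^{-2/3}$ for $F\ge2$. The structure equations read
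\[
\dot y=(1+\eta)z-y,\qquad \dot z=z\,[2-(2+\eta)u].
\]
We use the Lyapunov function of the stiff fluid $\eta=0$ (cf.\ Ref.~\cite{BS}),
\[
{\cal L}=z-\tfrac12-\tfrac12\ln(2z)+3\big[\tfrac12-y-\tfrac12\ln(2-2y)\big].
\]
It is convex, with a nondegenerate minimum $0$ at $y=z=\frac12$. Let $\Delta$ be the distance of $(y,z)$ from this point. Differentiating and using Eq.~(\ref{buch}), we get
\begin{equation}
\dot{\cal L}=-E\big[(z-\tfrac12)^2+3(y-\tfrac12)^2\big]+\eta\big[3Ez(y-\tfrac12)-u(z-\tfrac12)\big]\le-\Delta^2+C|\eta|\Delta .
\label{lyap}
\end{equation}

Equation~(\ref{r1}) did not use stability. With Eq.~(\ref{buch}), it bounds ${\cal L}(r_1)$ by a universal constant ${\cal L}_1$. Choose a universal $F_0\ge500$ so large that, for $F\ge F_0$, we have $D\ge F$ and also $\dot{\cal L}<0$ whenever ${\cal L}={\cal L}_1+1$. We may assume $F_c\ge2F_0$, since the other stars are covered by enlarging $C_0$. Let $r_0>r_1$ be the radius where $F=F_0$.

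On $[r_1,r_0]$ we then have ${\cal L}\le{\cal L}_1+1$. Consequently $z\asymp1$, $u\asymp1$, and ${\cal L}\asymp\Delta^2$. Dividing Eq.~(\ref{lyap}) by $\sqrt{\cal L}$ and integrating, with $d\tau=-dF/(uD)$, gives
\begin{equation}
\int_{r_1}^{r_0}(\Delta+|\eta|)\,\frac{dr}r\le C+C\int_{F_0}^\infty F^{-5/3}\,dF\le C .
\label{sum}
\end{equation}
On this interval Eq.~(\ref{AB}) takes the form
\[
\frac{d}{d\tau}\begin{pmatrix}A\\B\end{pmatrix}
=\left[\begin{pmatrix}2&-3\\4&-4\end{pmatrix}+O(\Delta+|\eta|)\right]\begin{pmatrix}A\\B\end{pmatrix}.
\]
The constant matrix has eigenvalues $-1\pm i\sqrt3$. In a fixed basis that brings it to real normal form, the solution rotates at the rate $\sqrt3+O(\Delta+|\eta|)$. It always crosses the line $B=0$ in the same sense. By Eq.~(\ref{sum}), $B$ thus has $(\sqrt3/\pi)\ln(r_0/r_1)+O(1)$ zeros in $[r_1,r_0]$. Since $r^2p\asymp1$ at both ends,
\[
\ln(r_0/r_1)=\tfrac12\ln F_c+O(1)=\tfrac14\ln\Xi+O(1).
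\]
Lemma 1 now gives (b).

\medskip\noindent{\it Proof of (c).} It remains to bound the number of zeros outside $[r_1,r_0]$. On $[0,r_1]$ we have $N\asymp1$ and $w\le CF_cr^2$, and $K\asymp D\asymp F_c$ by Eq.~(\ref{Kband}). Hence ${\cal P}\ge F_c/(Cr^2)$ and $Q\le CF_c^2/r^2$. Since $F_cr_1^2<1$, Sturm comparison in the variable $r\sqrt{F_c}$ bounds the number of zeros there.

To bound the radius we follow Ramming and Rein \cite{RR}. We may take $\Gamma\le2$. Equations~(\ref{dh}) and (\ref{taylor}) give $h\le C\epsilon^{\Gamma-1}$ near the surface, and hence $\rho\ge h^\alpha/C$ for $F\le F_0$, where $\alpha=1/(\Gamma-1)\in[1,3)$. If $r\ge r_0$ and $2r$ is inside the matter, then
\[
h(r)\ge\int_r^{2r}\frac{m(\tilde r)}{\tilde r^2}\,d\tilde r\ge\frac{m(r)}{2r}\ge\max\Big(\frac{r^2\rho}{12},\frac{m(r_0)}{2r}\Big).
\]
Here $r_0\asymp1$ and $m(r_0)\asymp1$. It follows that $r^2h^{\alpha-1}\le C$ and then $r^{3-\alpha}\le C$. So $R\le C$, and $u\ge m/r\ge1/C$ on $[r_0,R]$. Equation~(\ref{AB}) then has bounded coefficients on a bounded range of $\tau$, and $B$ has boundedly many zeros there. $\square$

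\medskip
Part (c) shows that the coefficient in (b) cannot be increased. It is the counterpart of the mass-radius spiral of a fixed EOS in GR \cite{HTWW,Makino,HL}, but here the spiral can end at a finite density. Suppose an EOS covered by (c) reaches $8\pi\kappa P=1$ at finite $\epsilon$. By Lemma 1, $\delta M$ changes sign infinitely often. Any central pressure $P_j$ at which $\gamma(R)=j\pi$, so that the $j$th mode is neutral, obeys
\begin{equation}
1-8\pi\kappa P_j\asymp\exp\Big(-\frac{4\pi j}{3\sqrt3}\Big)\qquad(j\to\infty).
\end{equation}
The sequence in Fig.~3 of Ref.~\cite{SLL} is described there as having two extrema, after which the mass rises up to the limiting pressure. For any EOS covered by (c), such a final stretch must contain infinitely many further extrema.

\subsection{The largest stable pressure at weak coupling}

\noindent{\bf Theorem 2.} {\it Let $P_*(\epsilon_c)$ be the supremum of the central pressures of stable stars with central density $\epsilon_c$, taken over all EOSs. Then
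\begin{equation}
\lim_{\kappa\epsilon_c\to0^+}\frac{\kappa^2P_*(\epsilon_c)^3}{\epsilon_c}=\frac1{54\pi^4}.
\label{law}
\end{equation}
The limit is approached by stable stars made of incompressible matter.}

\medskip\noindent{\it Proof.} In our units the constant is $\Lambda_*=32/(27\pi^2)$. Consider a sequence of solutions, with possibly different EOSs, such that $\epsilon_c\to0$ and $P_c^3/\epsilon_c\to\Lambda\in(0,\infty]$. We show that stability forces $\Lambda\le\Lambda_*$, and that incompressible stars with $\Lambda<\Lambda_*$ are eventually stable.

In both cases we may assume $P_c<0.99$, using Theorem 1(a) in the first. Equation~(\ref{taylor}) and $P\le p$ then give $\rho\le\epsilon_1+Cp^2$ throughout the star, where $\epsilon_1=(1+o(1))\epsilon_c$. The structure equations give
\begin{equation}
\Big(\frac1p\Big)'=\frac{Er}2\Big(1+\frac\rho p\Big)\Big(1+\frac{\bar\rho}{3p}\Big),\qquad
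d\ln(Np)=\frac{\rho\,dp}{pD}.
\label{core}
\end{equation}
With $L=2/\sqrt{p_c}$, these imply
\begin{equation}
p\le p_0(r)\equiv\frac{p_c}{1+r^2/L^2}<\frac4{r^2},\qquad
p_c\exp\Big(-\frac{\epsilon_1}p-Cp_c\Big)\le Np\le p_c .
\label{Np}
\end{equation}

{\it Step 1: stability forces $p_c\to0$.} Otherwise $p_c\asymp1$ along a subsequence. Then $Np\ge1/C$ as long as $p\ge\epsilon_1$. Also $u\le Cr^2$, so $N\le\exp(Cr^2)$. Hence $p\ge\epsilon_1$ holds out to a radius that tends to infinity. In this region $w\ge2u\ge r^2p$ gives
\[
Q\ge\frac{N^3p^2}{r^2}=\frac{(Np)^3}{r^2p}\ge\frac1C ,
\]
so $\int_1^RQ\,dr\to\infty$. In a stable star, however, $\zeta$ increases while $\Pi$ decreases and stays positive. Equation~(\ref{zero}) then gives
\[
\int_0^1\frac{dr}{\cal P}\ \int_1^RQ\,dr\le1 .
\]
The first factor is at least $1/C$, which is a contradiction. From now on $p_c\to0$ in both cases, and $p_c=(1+o(1))P_c$.

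{\it Step 2: the core.} Now let $r_1=\epsilon_c^{-1/3}$. Since $\Lambda>0$, we have $L/r_1\to0$ and $\epsilon_c/p_c\to0$. Integrating $\rho\le\epsilon_1+Cp_0^2$ gives
\[
\bar\rho\le\epsilon_1+Cp_c^2(1+r/L)^{-3}.
\]
Therefore $\bar\rho(r_1)\le(1+o(1))\epsilon_c$. Moreover $\bar\rho/p_0$ and $y\le4\bar\rho/(3p_0)$ tend to zero uniformly on $[0,r_1]$. As long as $p\ge p_0/2$, Eq.~(\ref{core}) reads $(1/p)'=(1+o(1))r/2$. By continuity and Eq.~(\ref{Np}), uniformly on $[0,r_1]$,
\[
p=(1+o(1))p_0,\qquad N=(1+o(1))(1+r^2/L^2).
\]
Equation~(\ref{Kband}) gives $K\le\frac43+o(1)$. Since $\int_0^\infty x^2(1+x^2)^{-3}dx=\pi/16$,
\begin{equation}
I\equiv\int_0^{r_1}\frac{dr}{\cal P}\ge(1+o(1))\frac{3\pi L^3}{64}.
\label{I}
\end{equation}

At $r_1$ we have $\chi\to0$ and $u,v,V\to2$. Also $V-v\le3Ey/2=O(\chi^2)$ and $0<k-1<d=O(\chi^2)$. Hence $G\to4\sqrt2$ there. By Eq.~(\ref{ell}),
\[
1-V\ell=\frac Vv\,\frac{uD}{\Theta}-\frac{V-v}v=(1+o(1))\frac{8r_1}{L^6}\,\frac\zeta\Pi+O(\chi^2).
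\]
Since $r/s=\sqrt{3/\bar\rho}$, we obtain at $r_1$
\begin{equation}
\frac GH=(1+o(1))\frac{64\sqrt6}{L^6\sqrt{\bar\rho}}\,\frac\zeta\Pi+o(1).
\label{ratio}
\end{equation}

{\it Step 3: the upper bound.} In a stable star $\Pi$ is positive and decreasing, so $\zeta/\Pi\ge I$ at $r_1$. Equations~(\ref{I}) and (\ref{ratio}) give
\[
\liminf\frac GH\ge\lim\frac{3\sqrt6\,\pi}{L^3\sqrt{\epsilon_c}}=\sqrt{\Lambda/\Lambda_*}.
\]
If $\Lambda>\Lambda_*$, then eventually $0<H<G$ at $r_1$, which contradicts Lemma 2.

{\it Step 4: sharpness.} Let $0<\Lambda<\Lambda_*$. Take the EOS with $\epsilon=\epsilon_c$ for $P>0$, joined to the origin by a segment at $P=0$. Let $r_2$ be the radius at which $P$ reaches zero, where $p=O(\epsilon_c^2)$. Since $p(r_1)\sim4\epsilon_c^{2/3}$, we have $r_1<r_2$. So $K=\frac43+o(1)$ in the core, and Eq.~(\ref{I}) is an asymptotic equality.

On $[0,r_1]$ we have $Q\le Cp_c^2(r^{-2}+L^{-2})$. As long as $\Pi>0$, we also have $\Pi\le1$ and $\zeta\le C\min(r,L)^3$. Hence
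\[
1-\Pi=\int_0^rQ\zeta\,dr\le Cp_c^2Lr_1=O(\epsilon_c^{1/6}).
\]
Thus $\Pi$ has no zero in the core, and $\zeta/\Pi=(1+o(1))I$ at $r_1$. By Eq.~(\ref{taylor}), $\rho=(1+o(1))\epsilon_c$ on $[r_1,r_2]$. The same holds for $\bar\rho$, because $\rho\le\bar\rho\le\bar\rho(r_1)$. In particular $r_2$ is finite, since $y<1$. Equation~(\ref{ratio}) now gives
\begin{equation}
(H-G)(r_1)\to4\sqrt2\,\big(\sqrt{\Lambda_*/\Lambda}-1\big)>0 .
\label{margin}
\end{equation}

On $[r_1,r_2]$ the total increase of $S$ is $o(1)$, and $s^2=(1+o(1))\epsilon_cr^2/3$. Since $\Psi\le2d^2$ and $d\le2c$, Eq.~(\ref{Heq}) gives $\dot k\le2d\,\dot S\le2(k-1+s^2)\dot S$. By Gronwall's inequality,
\begin{equation}
0<k-1\le2\,[k(r_1)-1]+o(s^2).
\label{kest}
\end{equation}
So $k\to1$ uniformly and $k-1=O(s^2)$. At $r_2$ we have $p/\bar\rho\to0$, and Eq.~(\ref{kdef}) gives $y\to8/9$. Also
\[
\tfrac14\ln(1+\epsilon_c)=h(r_2)\ge m(r_2)\,(1/r_2-1/R),
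\]
so $R$ is finite and $R/r_2\to1$. The estimate $\bar\rho=(1+o(1))\epsilon_c$ and Eq.~(\ref{kest}) therefore extend to $[r_1,R]$.

On this interval $\Phi$ and $\Psi$ are $O(s^2)$, and $G$ is bounded. So is $cs\,k\,\partial_kG$, by Eq.~(\ref{Gk}) below. The coefficient of $\dot S$ in Eq.~(\ref{diff}) is thus uniformly bounded while $H$ is bounded, and $H-G$ changes by only $o(1)$. By Eq.~(\ref{margin}), $H$ stays finite and exceeds $G\ge0$ up to the surface. Hence $\Pi$ has no zero, and the star is stable. $\square$

\medskip
Since $8\pi\kappa P_c<1$ always holds, Theorem 2 also gives $\kappa^2P_c^3\le C\epsilon_c$ for all stable stars, with a universal $C$.

\section{Conclusion}
\label{sec:concl}

We have shown that EiBI gravity with $\kappa>0$ limits the radial stability of stars independently of their EOS. The turning point rule is the same as in GR, but the apparent bulk modulus is bounded by Eq.~(\ref{Kband}) however stiff the matter is. As a result, stable stars have bounded $\kappa\epsilon_c$ and stay a finite distance below the limiting pressure. The number of growing modes diverges at least logarithmically as $\kappa\epsilon_c\to\infty$ or $8\pi\kappa P_c\to1$, uniformly in the EOS. At weak coupling the largest stable pressure follows the cube-root law (\ref{law}), which shows how the unlimited pressure allowed by GR is recovered as $\kappa\to0$.

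The constants $\sqrt3/(4\pi)$ and $1/(54\pi^4)$ are optimal. We do not claim this for the number $10^6$, and we have not evaluated $C_0$. The stars that approach Eq.~(\ref{law}) have $P_c\gg\epsilon_c$, so that law, like Buchdahl's bound, is a limit set by gravity alone and is not approached by causal matter. Our analysis is linear and radial, and does not cover $\kappa<0$. The exact boundary of the stable region for $\kappa\epsilon_c$ of order one remains open.

\appendix

\section{Derivation of Eq.~(\ref{Heq})}
\label{app:A}

Put $\nu=1-v/V$. The definitions give
\begin{equation}
u=\frac{s^2}{cd},\qquad V=\frac{ks^2}{c^2d},\qquad w=u^2+u+V=\frac{u^2\Phi}{s^2},\qquad
\nu=\frac{d}{2k}\,\dot S,\qquad \dot\chi=\Big(1-\frac{\dot S}2\Big)\tan\chi .
\label{subs}
\end{equation}
Equation~(\ref{ids}) becomes
\[
\dot u=u(V+2-2u)-\nu V(1+u),\qquad \dot V=V(2+2V-3u)-\nu V(3+2V-u).
\]
Hence $\dot c=-s^2/c+\nu Vc$ and $\dot d=s^2/c+\nu Vc\,(d^2-2cd)/s^2$. Their sum is $\dot k=\nu Vc\Psi/s^2=\Psi\dot S/(2c)$.

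Equation~(\ref{AB}) gives $u\dot\ell=-(1+2u)+(4u^2+E-1)\ell+v\ell(1-w\ell)$. For $\varphi=1-V\ell$ and $Z=s/(uc^3)$ we then find
\begin{align*}
\dot\varphi&=(2V-1-u)\varphi+\frac wu\varphi^2+\nu(1-\varphi)\Big(2E+\frac wu\varphi\Big),\\
\dot Z/Z&=2V-1-u+\nu V\Big(\frac1u-2-\frac{c^2}{s^2}\Big).
\end{align*}
Thus $H=Z/\varphi$ obeys
\[
\dot H=-\frac{wZ}u+\nu V\Big(\frac1u-2-\frac{c^2}{s^2}\Big)H-\nu(H-Z)\Big(\frac{2EH}Z+\frac wu\Big).
\]
By Eq.~(\ref{subs}), the coefficient of $H^2$ is $-s\dot S/k$, and that of $H$ is $-(1+2s^2)\dot S/(2kc)$. The remaining term is
\[
-\frac{(1-\nu)\Phi}{sc^3}=-\frac{\Phi}{c^2s^2}\,\dot\chi-\frac{\Phi}{2ksc^2}\,\dot S .
\]
This is Eq.~(\ref{Heq}).

\section{Positivity of ${\cal D}$}
\label{app:B}

Fix $k\in[1,3)$ and let $0<\chi\le\chi_1$. The functions $k\,\partial_kG$ and $2G+2/(cs)$ both have $\chi$ derivative $-2k^2/(c^2s^2)$. Hence
\begin{equation}
k\,\partial_kG=2G+\frac2{cs}-T(k)
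\label{Gk}
\end{equation}
for some continuous $T$. At $\chi=\chi_1$ we have $G=0$, $d=2c$, $\Psi=s^2$, and $k\,\partial_kG=-\Phi/(cs^3)$. So $T>0$, and $\Phi+\Psi cs\,k\,\partial_kG$ vanishes at $\chi_1$. Note also that $\partial_\chi\Psi=4sd>0$.

Suppose first that $\Psi>0$ at $\chi$, and hence on $[\chi,\chi_1]$. Since $\Phi=\Psi+4cd$,
\[
\frac{\Phi+\Psi cs\,k\,\partial_kG}{\Psi cs}=\Big(\frac3{cs}+2G\Big)+\frac4s\,\frac d\Psi-T .
\]
The term in parentheses has derivative $(3s^2-3c^2-2\Phi)/(c^2s^2)$, which is negative because $\Phi\ge2s^2$. Also $\partial_\chi(d/\Psi)=s(\Psi-4d^2)/\Psi^2$ is negative because $\Psi\le2d^2$, and $1/s$ decreases. The right side therefore decreases to its value $0$ at $\chi_1$, so it is nonnegative. The other terms of Eq.~(\ref{calD}) are nonnegative too, and ${\cal D}\ge0$.

Suppose next that $\Psi\le0$, and put $f=csG\ge0$. Equations~(\ref{calD}) and (\ref{Gk}) give
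\[
{\cal D}\ge\Phi+f+2f^2+2\Psi(f+1)=2(s^2+d^2)+(f+\Psi)(1+2f).
\]
It suffices to show that $f+\Psi\ge0$. Wherever $\Psi\le0$,
\[
c^2s^2\,\partial_\chi\Big(G+\frac\Psi{cs}\Big)=-2(s^2+d^2)+4cs^2d+2s^2\Psi<0 .
\]
There is a point $\chi_0\in[\chi,\chi_1)$ at which $\Psi=0$, and there $G+\Psi/(cs)=G>0$. Hence $G+\Psi/(cs)>0$ at $\chi$ as well. This completes the proof that ${\cal D}\ge0$.

\begin{thebibliography}{99}

\bibitem{HTWW} B.~K. Harrison, K.~S. Thorne, M. Wakano, and J.~A. Wheeler, \textit{Gravitation Theory and Gravitational Collapse} (University of Chicago Press, Chicago, 1965).

\bibitem{BTM} J.~M. Bardeen, K.~S. Thorne, and D.~W. Meltzer, Astrophys. J. \textbf{145}, 505 (1966).

\bibitem{BF} M. Ba\~nados and P.~G. Ferreira, Phys. Rev. Lett. \textbf{105}, 011101 (2010).

\bibitem{Pani11} P. Pani, V. Cardoso, and T. Delsate, Phys. Rev. Lett. \textbf{107}, 031101 (2011).

\bibitem{Pani12} P. Pani, T. Delsate, and V. Cardoso, Phys. Rev. D \textbf{85}, 084020 (2012).

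\bibitem{SLL} Y.-H. Sham, L.-M. Lin, and P.~T. Leung, Phys. Rev. D \textbf{86}, 064015 (2012), arXiv:1208.1314.

\bibitem{Avelino} P.~P. Avelino, Phys. Rev. D \textbf{85}, 104053 (2012).

\bibitem{DS} T. Delsate and J. Steinhoff, Phys. Rev. Lett. \textbf{109}, 021101 (2012).

\bibitem{SLL14} Y.-H. Sham, L.-M. Lin, and P.~T. Leung, Astrophys. J. \textbf{781}, 66 (2014), arXiv:1312.1011.

\bibitem{HL} M. Had\v{z}i\'c and Z. Lin, Commun. Math. Phys. \textbf{387}, 729 (2021).

\bibitem{HLR} M. Had\v{z}i\'c, Z. Lin, and G. Rein, Arch. Ration. Mech. Anal. \textbf{241}, 1 (2021).

\bibitem{HX} Z. Hao and J. Xu, arXiv:2610.32138.

\bibitem{Buchdahl} H.~A. Buchdahl, Phys. Rev. \textbf{116}, 1027 (1959).

\bibitem{Chandra} S. Chandrasekhar, Astrophys. J. \textbf{140}, 417 (1964).

\bibitem{PS} P. Pani and T.~P. Sotiriou, Phys. Rev. Lett. \textbf{109}, 251102 (2012).

\bibitem{SLL13} Y.-H. Sham, P.~T. Leung, and L.-M. Lin, Phys. Rev. D \textbf{87}, 061503 (2013).

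\bibitem{BS} D. Bors and R. Sta\'nczy, Math. Methods Appl. Sci. \textbf{46}, 12052 (2023).

\bibitem{RR} T. Ramming and G. Rein, SIAM J. Math. Anal. \textbf{45}, 900 (2013).

\bibitem{Makino} T. Makino, Funkcial. Ekvac. \textbf{43}, 471 (2000).

\end{thebibliography}

\end{document}
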